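\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assn}[thm]{Assumption}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\oba}{\overline{\mathbf a}}
\newcommand{\obx}{\overline{\mathbf x}}
\newcommand{\omu}{\overline\mu}
\newcommand{\orho}{\overline\rho}
\newcommand{\ox}{\overline x}

\title{Convergence rates for energies of spreading particles:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
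We consider $n$ particles on the real line which repel each other through the potential $-\log|\tanh x|$ and are held together by a convex potential whose strength may depend on $n$. Van Meurs and Tanaka bounded the errors made when the minimal energy and the Robin constant of this system are replaced by their continuum versions. We give a short, self-contained proof of their theorem. It uses convex combinations of ordered configurations and an elementary comparison principle, and needs no regularity of the continuum minimizer. The resulting bounds are also stronger: the constants are absolute, the second derivative of the confining potential drops out, and the Robin constants obey a bound of the same order as the energies.
\end{abstract}

\section{Introduction}
\label{s:intro}

Let $n \geq 2$ particles be located at $a_1 < \ldots < a_n$ on the real line. We assign to $\ba = (a_1,\ldots,a_n)$ the discrete energy
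\[
  I_n^D(\ba) := \frac n{n-1} \sum_{i \neq j} K(a_i-a_j) + 2\beta \sum_{i=1}^n Q(a_i),
  \qquad K(x) := -\log|\tanh x|,
\]
where the first sum runs over ordered pairs and $\beta > 0$ may depend on $n$. We require the following of the confining potential $Q$.

\begin{assn} \label{a:Q}
$Q : \R \to \R$ is convex, and $\liminf_{x\to\pm\infty} Q(x) > \inf_\R Q$.
\end{assn}

The continuum version of $I_n^D$ acts on nonnegative measures $\mu$ of mass $n$:
\[
  I_n^C(\mu) := \iint_{\R^2} K(x-y)\,d\mu(y)\,d\mu(x) + 2\beta \int_\R Q\,d\mu.
\]
Let $\oba$ and $\omu$ minimize these energies. The associated potential values, or Robin constants, are
\[
  F_n^D := I_n^D(\oba) - \beta\sum_{i=1}^n Q(\overline a_i),
  \qquad
  F_n^C := I_n^C(\omu) - \beta\int_\R Q\,d\omu.
\]
The problem is to estimate the energy difference $I_n^D(\oba) - I_n^C(\omu)$ and the potential difference $F_n^D - F_n^C$. Energy differences measure the accuracy of continuum models in plasticity \cite{KvM21}. The potential difference controls how close the points $\oba$ are to optimal sampling points for analytic functions \cite{TS19}.

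For $\beta = 1$, Tanaka and Sugihara \cite{TS19} obtained $F_n^D \leq F_n^C$, and Hayakawa and Tanaka \cite{HT19} obtained a converse up to a factor of about $2$. For $\beta$ proportional to $n$, Kimura and van Meurs \cite{KvM21} estimated the energy difference. Van Meurs and Tanaka \cite{vMT} then bounded both differences for a wide range of $\beta$, including the regime in which the particles spread out. Their proof rests on the regularity theory for $\omu$ in \cite{KvM20}, a new pointwise bound on its density, the discretization and renormalization estimates of \cite{KvM21}, and potential theory in a complex strip. We know of no other proof of their theorem.

Our goal is to prove that theorem without these ingredients. Apart from the existence of minimizers, we use only calculus and basic integration theory.

Section \ref{s:main} states our bounds in the original variables (Theorem \ref{t:intro}) and in rescaled variables (Theorem \ref{t}), followed by the theorem of \cite{vMT} (Corollary \ref{c:vMT}). Section \ref{s:pf} proves Theorem \ref{t}. Section \ref{s:pf:rest} deduces the other two statements.

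\section{Main results}
\label{s:main}

\subsection{Preliminaries}

Under Assumption \ref{a:Q}, $Q(x) \to \infty$ as $|x|\to\infty$. Both energies are lower semicontinuous, so minimizers exist by the direct method. We fix any minimizers $\oba$ and $\omu$; uniqueness plays no role.

We adopt the normalizations of \cite{vMT}. Translating $Q$ or adding a constant to it changes neither difference, so we assume throughout that $\min_\R Q = Q(0) = 0$. Put $P(x) := \int_0^x Q$, and define the length scale $\alpha > 0$ by
\[
  P(\alpha) = \frac n\beta.
\]
After replacing $Q(x)$ by $Q(-x)$ and redefining $\alpha$ if necessary, we have
\begin{equation} \label{orient}
  0 < P(\alpha) \leq -P(-\alpha).
\end{equation}
In \cite{vMT}, condition \eqref{orient} is written as $P^{-1}(n/\beta) \geq -P^{-1}(-n/\beta)$, and the condition $\alpha \leq n$ below is also written as $\beta \geq n/P(n)$.

\subsection{Main theorems}

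\begin{thm} \label{t:intro}
Let Assumption \ref{a:Q} and \eqref{orient} hold, with $n \geq 2$ and $0 < \alpha \leq n$. Then $\supp\omu \subset [-2\alpha,2\alpha]$,
\[
  -20\,n\log\frac{en}\alpha \leq F_n^D - F_n^C \leq 0
  \qquad\text{and}\qquad
  -10\,n\log\frac{en}\alpha \leq I_n^D(\oba) - I_n^C(\omu) \leq 0.
\]
\end{thm}

For the proof we use the rescaling of \cite{vMT}. Let
\[
  K_\alpha(x) := \alpha K(\alpha x), \qquad Q_\alpha(x) := \frac{\alpha}{P(\alpha)}Q(\alpha x),
\]
with $K(0) := \infty$. For $\bx \in \R^n$ and for $\rho$ in the set $\cP(\R)$ of probability measures, let
\begin{align}
  E_n^\alpha(\bx) &:= \frac1{n(n-1)}\sum_{i<j} K_\alpha(x_j-x_i) + \frac1n\sum_{i=1}^n Q_\alpha(x_i), \label{En} \\
  E^\alpha(\rho) &:= \frac12\int_\R (K_\alpha*\rho)\,d\rho + \int_\R Q_\alpha\,d\rho. \notag
\end{align}
Let $\obx$ and $\orho$ be minimizers. Since $E_n^\alpha$ is invariant under permutations, we take $\ox_1 < \ldots < \ox_n$. The rescaled potential values are
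\[
  F_n^\alpha := E_n^\alpha(\obx) - \frac1{2n}\sum_{i=1}^n Q_\alpha(\ox_i),
  \qquad
  F^\alpha := E^\alpha(\orho) - \frac12\int_\R Q_\alpha\,d\orho.
\]

\begin{thm} \label{t}
Under the hypotheses of Theorem \ref{t:intro}, let $R := \frac\alpha n\log\frac{en}\alpha$. Then $\supp\orho \subset [-2,2]$,
\[
  -10R \leq F_n^\alpha - F^\alpha \leq 0
  \qquad\text{and}\qquad
  -5R \leq E_n^\alpha(\obx) - E^\alpha(\orho) \leq 0.
\]
\end{thm}

The idea behind the lower bounds is to move a configuration a small fraction of the way towards a well-spread configuration in $[0,\frac12]$. This separates mass which sat at a single point, while convexity bounds the cost of the move without any derivative of $Q$. We use this move twice: to turn the particles into intervals (Lemma \ref{l:spread}), and to put one particle next to another (Lemma \ref{l:exchange}). A comparison principle (Lemma \ref{l:comp}) then relates the potentials felt by the particles to $F^\alpha$.

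Several ingredients have known origins. The convexity is McCann's displacement convexity \cite{McC}, which on the line needs the kernel to be convex only on each half-line \cite{Blo}. The continuum energy is tested with a smeared discrete minimizer in \cite{HT19,KvM21}, where the mass is spread between neighbouring particles. Proposition \ref{p:minmax} is the analogue of \cite[Theorem I.3.1]{ST}. Its first half, and the use of it to bound the potential difference from above, are in \cite{TS19}. There it is derived from the principle of domination in a strip. We use instead the representation of a convex kernel as a mixture of tent functions, familiar from P\'olya's criterion \cite{Pol}. Lemma \ref{l:EL} and the averaging argument in Section \ref{s:UB} are classical; see \cite{ST}. We prove all of these facts where we need them.

\subsection{Corollary}

The following statement contains the main results of van Meurs and Tanaka, \cite[Theorems 2.1 and 2.3]{vMT}. They assume in addition that $Q \in C^4(\R)$ and that $\alpha$ is bounded away from $0$, and their constants depend on $Q$ and on that bound.

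\begin{cor} \label{c:vMT}
There is an absolute constant $C$ with the following property. Let the hypotheses of Theorem \ref{t:intro} hold, let $Q \in C^2(\R)$, and set
\begin{gather*}
  \kappa := \|Q_\alpha''\|_{L^\infty(\supp\orho)} = \frac{\beta\alpha^3}n\|Q''\|_{L^\infty(\supp\omu)}, \\
  A := C\min\Big\{\frac\alpha n\log\Big(\frac n\alpha(1+\kappa)\Big),\,1\Big\},
  \qquad B := \frac{n^2}\alpha A.
\end{gather*}
Then
\begin{align*}
  \supp\orho &\subset [-2,2], & -\sqrt A &\leq F_n^\alpha - F^\alpha \leq 0, & |E_n^\alpha(\obx) - E^\alpha(\orho)| &\leq A, \\
  \supp\omu &\subset [-2\alpha,2\alpha], & -\sqrt{n^2B/\alpha} &\leq F_n^D - F_n^C \leq 0, & |I_n^D(\oba) - I_n^C(\omu)| &\leq B.
\end{align*}
\end{cor}

\subsection{Discussion}

Van Meurs and Tanaka expected that $-\sqrt A$ can be replaced by $-A$ \cite[Section 2.4]{vMT}. Theorem \ref{t} confirms this; see \eqref{final}. It also shows that $Q''$ is not needed in the bounds. Their auxiliary estimate on the density of $\orho$ is neither used nor recovered here.

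\smallskip
\textbf{Application to approximation theory.}
Take $\beta = 1$, so that $\alpha \leq n$ for all large $n$. In the weighted Hardy space of \cite{TS19} with weight $e^{-Q}$, let $\mathcal E_n$ be the worst-case error of the interpolation formula with nodes $\oba$, and let $\mathcal E_n^{\min}$ be the least worst-case error of any $n$-point formula. Under the assumptions on the weight made there,
\[
  e^{-F_n^C/n} \leq \mathcal E_n^{\min} \leq \mathcal E_n \leq e^{-F_n^D/n};
\]
see \cite[Section 2.2]{HT19}. Theorem \ref{t:intro} thus gives $\mathcal E_n \leq (en/\alpha)^{20}\,\mathcal E_n^{\min}$. The formula is optimal up to a polynomial factor.

\section{Proof of Theorem \ref{t}}
\label{s:pf}

\subsection{Preliminaries}

\paragraph{Properties of $K$ and $Q_\alpha$.}
For $x > 0$,
\begin{equation} \label{K}
  K(x) = \sum_{k \geq 1 \text{ odd}} \frac2k e^{-2kx} = \log\Big(1+\frac2{e^{2x}-1}\Big) \leq \log\Big(1+\frac1x\Big).
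\end{equation}
Hence the even function $K_\alpha$ is positive, decreasing and strictly convex on $(0,\infty)$, and $\int_\R K_\alpha = \frac{\pi^2}4 < \frac52$. We set $\e := \alpha/n \in (0,1]$. Then $\e \leq R$, and \eqref{K} gives
\begin{equation} \label{Ksmall}
  \e K\Big(\frac{\e^2u}4\Big) \leq \e\log\frac5{\e^2u} \leq 2R + \e\log\frac1u
  \qquad\text{for } 0 < u \leq 1.
\end{equation}

The function $Q_\alpha \geq 0$ is convex and vanishes at $0$, and $\int_{-1}^0 Q_\alpha \geq \int_0^1 Q_\alpha = 1$ by \eqref{orient}. The midpoint and trapezoid inequalities give $Q_\alpha(\frac12) \leq 1$ and $Q_\alpha(\pm1) \geq 2$. By convexity,
\begin{equation} \label{Q}
  Q_\alpha \leq 1 \ \text{ on } [0,\tfrac12],
  \qquad Q_\alpha(x) \geq 2|x| \ \text{ for } |x| \geq 1.
\end{equation}
The second bound also appears in \cite[Lemma 3.3]{vMT}.

\paragraph{Notation.}
For $\nu \in \cP(\R)$ let $U^\nu := K_\alpha*\nu + Q_\alpha$. This function is lower semicontinuous by Fatou's lemma. We put
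\[
  \lambda := \int_\R U^{\orho}\,d\orho,
  \qquad
  h_i := \frac1{n-1}\sum_{j \neq i} K_\alpha(\ox_i-\ox_j) + Q_\alpha(\ox_i).
\]
Thus $h_i$ is the potential felt by particle $i$. From the definitions,
\begin{equation} \label{means}
  2F^\alpha = \lambda, \qquad
  2F_n^\alpha = \frac1n\sum_{i=1}^n h_i, \qquad
  2E_n^\alpha(\obx) = \frac1n\sum_{i=1}^n\big(h_i + Q_\alpha(\ox_i)\big).
\end{equation}

\paragraph{Properties of $\orho$.}
We need only the first-order condition for minimality.

\begin{lem} \label{l:EL}
The mean of $U^{\orho}$ over any bounded interval of positive length is at least $\lambda$, and $U^{\orho} \leq \lambda$ on $\supp\orho$. Moreover, $\lambda < 4$ and $\supp\orho \subset [-2,2]$.
\end{lem}

\begin{proof}
Every $\nu \in \cP(\R)$ with $E^\alpha(\nu) < \infty$ satisfies $\int U^{\orho}\,d\nu \geq \lambda$. Indeed, if this integral is finite, then $\int U^{\orho}\,d\nu - \lambda$ is the right derivative at $t=0$ of the polynomial $t \mapsto E^\alpha((1-t)\orho + t\nu)$.

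Taking $\nu$ uniform on an interval proves the first claim. The set $\{U^{\orho} < \lambda\}$ is $\orho$-null, since otherwise we could take for $\nu$ the normalized restriction of $\orho$ to it. As $\int U^{\orho}\,d\orho = \lambda$, it follows that $U^{\orho} = \lambda$ holds $\orho$-almost everywhere. Hence the closed set $\{U^{\orho} \leq \lambda\}$ contains $\supp\orho$.

Finally, $\lambda \leq \int_0^1 U^{\orho} \leq \frac52 + 1$. Thus $Q_\alpha < 4$ on $\supp\orho$, and \eqref{Q} gives $\supp\orho \subset [-2,2]$.
\end{proof}

\subsection{A comparison principle}

\begin{lem} \label{l:comp}
If $\mu,\nu \in \cP(\R)$ have compact support, then $(K_\alpha*\nu)(x_*) \leq (K_\alpha*\mu)(x_*)$ for some $x_* \in \supp\mu$.
\end{lem}

\begin{proof}
The function
\[
  H(x) := \int_\R |x-y|\,d(\nu-\mu)(y)
\]
is continuous, and it is bounded because the two masses agree. On each component of $\R\setminus\supp\mu$ the contribution of $\mu$ is affine, so $H$ is convex there. A bounded convex function on a closed interval or half-line is maximal at a finite endpoint. Hence $H$ attains its maximum over $\R$ at some $x_* \in \supp\mu$. For every $r > 0$,
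\[
  0 \geq H(x_*+r) + H(x_*-r) - 2H(x_*) = 2\int_\R \big(r-|x_*-y|\big)_+\,d(\nu-\mu)(y).
\]
Integration by parts gives $K_\alpha(x) = \int_0^\infty (r-|x|)_+K_\alpha''(r)\,dr$, with both sides infinite at $x=0$. Since $K_\alpha'' \geq 0$, the lemma follows by applying Tonelli's theorem to $\nu$ and $\mu$ separately.
\end{proof}

\begin{prop} \label{p:minmax}
Every $\nu \in \cP(\R)$ with compact support satisfies
\[
  \inf_\R U^\nu \leq \lambda \leq \sup_{\supp\nu} U^\nu.
\]
\end{prop}

\begin{proof}
By Lemmas \ref{l:comp} and \ref{l:EL}, $U^\nu \leq U^{\orho} \leq \lambda$ at some point of $\supp\orho$. Next, let $\eta_r$ be the uniform probability density on $[-r,r]$. By the same two lemmas, at some point of $\supp\nu$ we have
\[
  K_\alpha*\nu \geq K_\alpha*(\orho*\eta_r) \geq \lambda - Q_\alpha*\eta_r.
\]
As $r \to 0$, $Q_\alpha*\eta_r \to Q_\alpha$ uniformly on $\supp\nu$. This gives the second inequality.
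\end{proof}

\subsection{Upper bounds on both differences}
\label{s:UB}

A minimum does not exceed an average, so
\[
  E_n^\alpha(\obx) \leq \int_{\R^n} E_n^\alpha\,d\orho^{\otimes n} = E^\alpha(\orho).
\]
Next, let $\nu_i := \frac1{n-1}\sum_{j\neq i}\delta_{\ox_j}$. If particle $i$ alone is moved to $x$, the energy equals $\frac1nU^{\nu_i}(x)$ plus a constant. By the minimality of $\obx$ and Proposition \ref{p:minmax}, $h_i = \min_\R U^{\nu_i} \leq \lambda$. Averaging over $i$ gives $F_n^\alpha \leq F^\alpha$.

\subsection{Lower bound on the energy difference}

We move the particles a fraction $\e$ of the way towards the uniform distribution on $[0,\frac12]$. For $1 \leq i \leq n$ let
\[
  J_i := \Big[\frac{i-1}{2n},\frac i{2n}\Big], \qquad S_i := (1-\e)\ox_i + \e J_i,
\]
and let $\varphi \in \cP(\R)$ spread mass $\frac1n$ uniformly over each interval $S_i$.

\begin{lem} \label{l:spread}
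On $S_i$ we have $Q_\alpha \leq Q_\alpha(\ox_i) + R$ and $U^\varphi \leq h_i + 9R$.
\end{lem}

\begin{proof}
Let $x = (1-\e)\ox_i + \e s$ with $s \in J_i$. Convexity and \eqref{Q} give $Q_\alpha(x) \leq Q_\alpha(\ox_i) + \e$, which proves the first bound. Next,
\[
  (K_\alpha*\varphi)(x) = \sum_{j=1}^n 2\int_{J_j} K_\alpha\big((1-\e)(\ox_i-\ox_j) + \e(s-t)\big)\,dt.
\]
For $j \neq i$ and almost every $t \in J_j$, the numbers $\ox_i-\ox_j$ and $s-t$ have the same sign. By convexity, the integrand is then at most $K_\alpha(\ox_i-\ox_j) + \e K_\alpha(s-t)$. Hence the terms with $j \neq i$ add up to at most
\[
  \frac1n\sum_{j\neq i}K_\alpha(\ox_i-\ox_j) + 2\e\int_\R K_\alpha \leq h_i - Q_\alpha(\ox_i) + 5R.
\]
The term $j = i$ is largest when $s$ is the midpoint of $J_i$. By \eqref{Ksmall}, it is at most
\[
  4\int_0^{1/(4n)} K_\alpha(\e t)\,dt = \int_0^1 \e K\Big(\frac{\e^2u}4\Big)\,du \leq 3R.
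\]
Adding the three estimates proves the second bound.
\end{proof}

By the minimality of $\orho$, Lemma \ref{l:spread} and \eqref{means},
\[
  2E^\alpha(\orho) \leq 2E^\alpha(\varphi) = \int_\R (U^\varphi + Q_\alpha)\,d\varphi \leq 2E_n^\alpha(\obx) + 10R.
\]

\subsection{Lower bound on the potential difference}

Proposition \ref{p:minmax} and Lemma \ref{l:spread} give
\begin{equation} \label{maxh}
  \lambda \leq \max_i h_i + 9R.
\end{equation}
To replace the maximum by the mean, we show that all particles feel nearly the same potential.

\begin{lem} \label{l:exchange}
For all $i \neq k$ we have $h_i - h_k \leq 10R$.
\end{lem}

\begin{proof}
Move particle $i$ on top of particle $k$, and list the resulting positions as $z_1 \leq \ldots \leq z_n$, with $z_m = z_{m+1} = \ox_k$. Let $\tilde E$ be the energy \eqref{En} without the interaction of the pair $(m,m+1)$. It is nonnegative and convex on $\{x_1 \leq \ldots \leq x_n\}$. Removing particle $i$ deletes terms with sum $h_i/n$, and the new copy of particle $k$ adds at most $h_k/n$ to $\tilde E$. Hence
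\[
  \tilde E(\bz) \leq E_n^\alpha(\obx) + \frac{h_k-h_i}n.
\]

To separate the pair, define $\bw \in [0,\frac12]^n$ by $w_j := \frac j{4n}$ for $j \leq m$ and $w_j := \frac j{4n} + \frac14$ for $j > m$. By the monotonicity of $K_\alpha$ and \eqref{Q},
\[
  \tilde E(\bw) \leq \frac1n\sum_{d=1}^{n-1}K_\alpha\Big(\frac d{4n}\Big) + 1 \leq 4\int_0^\infty K_\alpha + 1 \leq 6.
\]
Let $\by := (1-\frac\e n)\bz + \frac\e n\bw$. Then $y_{m+1} - y_m \geq \frac\e{4n}$. Minimality and convexity yield
\[
  E_n^\alpha(\obx) \leq E_n^\alpha(\by) \leq \tilde E(\bz) + \frac{6\e}n + \frac1{n(n-1)}K_\alpha\Big(\frac\e{4n}\Big).
\]
Inserting the bound on $\tilde E(\bz)$ and using \eqref{Ksmall} with $u = 1$, we obtain
\[
  h_i - h_k \leq 6\e + \frac n{n-1}\,\e K\Big(\frac{\e^2}4\Big) \leq 10R. \qedhere
\]
\end{proof}

By \eqref{maxh} and Lemma \ref{l:exchange}, $\lambda \leq h_k + 19R$ for every $k$. Averaging over $k$ gives $2F^\alpha \leq 2F_n^\alpha + 19R$. This proves Theorem \ref{t}. \qed

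\section{Proofs of Theorem \ref{t:intro} and Corollary \ref{c:vMT}}
\label{s:pf:rest}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Let $\ba = \alpha\bx$, and let $\mu$ be the image of $n\rho$ under $x \mapsto \alpha x$. Since $\beta = n/P(\alpha)$,
\[
  I_n^D(\ba) = \frac{2n^2}\alpha E_n^\alpha(\bx), \qquad I_n^C(\mu) = \frac{2n^2}\alpha E^\alpha(\rho).
\]
Thus minimizers correspond to minimizers, and the potential values scale by the same factor. It remains to multiply the estimates of Theorem \ref{t} by $2n^2/\alpha$.
\end{proof}

The logarithm in Corollary \ref{c:vMT} would be small if $\alpha$ were close to $n$ and $\kappa$ close to $0$. The sole purpose of the next lemma is to exclude this.

\begin{lem} \label{l:kappa}
If $Q \in C^2(\R)$ and $\alpha \geq 1$, then $\kappa \geq K(1)/6$.
\end{lem}

\begin{proof}
The support of $\orho$ is an interval $[y_1,y_2]$. Indeed, on the closure of a gap $U^{\orho}$ would be strictly convex and at most $\lambda$ at both ends. Its mean would then be below $\lambda$, contrary to Lemma \ref{l:EL}.

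The series in \eqref{K} gives $K_\alpha(x+t) \leq e^{-2t}K_\alpha(x)$ for $x,t \geq 0$. Since $0 < (K_\alpha*\orho)(y_2) \leq \lambda - Q_\alpha(y_2)$, we have
\[
  U^{\orho}(y_2+t) \leq e^{-2t}\big(\lambda - Q_\alpha(y_2)\big) + Q_\alpha(y_2+t) \qquad\text{for } t \geq 0.
\]
The right-hand side equals $\lambda$ at $t=0$, so by Lemma \ref{l:EL} its derivative there is nonnegative:
\[
  Q_\alpha'(y_2) \geq 2\big(\lambda - Q_\alpha(y_2)\big) > 0.
\]
In particular $y_2 > 0$, and the same argument at the left end gives $y_1 < 0$. Hence $Q_\alpha'' \leq \kappa$ on $[0,y_2]$. As $y_2 \leq 2$ and $Q_\alpha(0) = Q_\alpha'(0) = 0$, we get $\lambda \leq Q_\alpha(y_2) + \frac12Q_\alpha'(y_2) \leq 3\kappa$.

Finally, let $\nu$ be uniform on $[-1,1]$. Then $U^\nu \geq \frac12\int_0^\alpha K \geq \frac12K(1)$ on $[-1,1]$, and $U^\nu \geq 2 > K(1)$ elsewhere by \eqref{Q}. Proposition \ref{p:minmax} gives $\lambda \geq \frac12K(1)$.
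\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vMT}]
Let $L := \log(\frac n\alpha(1+\kappa))$ and $c := \log(1+K(1)/6)$. Then $L \geq c$: for $\alpha \geq 1$ this follows from Lemma \ref{l:kappa}, and for $\alpha < 1$ from $n/\alpha > 2$. Hence $R \leq \e(1+L) \leq (1+\frac1c)\e L$.

Let $D \geq 0$ denote either $F^\alpha - F_n^\alpha$ or $E^\alpha(\orho) - E_n^\alpha(\obx)$. Theorem \ref{t} gives $D \leq 10R$. Since $F_n^\alpha$ and $E_n^\alpha(\obx)$ are nonnegative, also $D \leq \lambda < 4$. With $C_0 := 10(1+\frac1c)$, we conclude that
\begin{equation} \label{final}
  D \leq C_0\min\{\e L,1\}.
\end{equation}
Taking $C := 4C_0^2$ gives $2D \leq \min\{A,\sqrt A\}$. This proves the rescaled estimates, and multiplication by $n^2/\alpha$ proves those in the original variables. The bounds on the supports are part of Theorems \ref{t:intro} and \ref{t}.
\end{proof}

\end{document}
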